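# Sharp growth of finite groups with bounded automorphism orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $d$-generated finite groups whose automorphism orbits all have length at most $c$. For fixed $c$, we show that their largest order is $\Theta(\lfloor\sqrt c\rfloor^d)$, and that the largest order of a nonsolvable one is $\Theta(\lfloor\sqrt{c/24}\rfloor^d)$. In particular, infinitely many finite groups have all orbits of length at most 4, which solves a problem of Bors. We also prove the uniform bound $|G|\le 2c^{d+2}$, in which the exponent cannot be lowered below $d$.

## 1. Introduction

Groups are finite unless stated otherwise, and $\log=\log_2$. A group is *$d$-generated* if it has a generating set of size at most $d$. Write $\operatorname{maol}(G)$ for the largest length of an $\operatorname{Aut}(G)$-orbit on $G$.

### Previous results

Bors [2] proved the following.

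1. Exactly seven groups have $\operatorname{maol}(G)\le3$.
2. Infinitely many groups have $\operatorname{maol}(G)=8$.
3. The order of a $d$-generated group with $\operatorname{maol}(G)\le c$ is explicitly bounded in terms of $c$ and $d$.
4. If $\operatorname{maol}(G)\le23$, then $G$ is solvable.

He asked for the largest $c_0$ such that only finitely many groups have $\operatorname{maol}(G)\le c_0$ [2, Problem 7.1]. His results give $3\le c_0\le7$. He also asked whether infinitely many groups have centre of order 4 and only central automorphisms [2, Question 7.2].

Bors and Giudici [3] settled the analogous threshold problem for transitive permutation groups, but left $c_0$ open. They improved the bound in (3) to
$$|G|\le c^{\,d\,c^d(1+\lfloor d\log c\rfloor)}+1.$$
For fixed $c$ and large $d$, the work of Robinson and Wiegold [11] gives the better bound $|G|\le F(c)c^d$, with a function $F$ that was not worked out (see [2, §5]). These are the best published bounds that I know of.

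### New results

Let $N(c,d)$ be the largest order of a $d$-generated group with $\operatorname{maol}(G)\le c$. Let $N^*(c,d)$ be the same maximum over nonsolvable groups, taken to be 0 if there are none. Put
$$K(c)=2^{(2+\log c)^4}.$$

**Theorem A.** *For all integers $c\ge1$ and $d\ge18$,*
$$\lfloor\sqrt c\rfloor^{d+1}\le N(c,d)\le K(c)\lfloor\sqrt c\rfloor^{d},$$
$$60\big\lfloor\sqrt{c/24}\big\rfloor^{d+1}\le N^*(c,d)\le K(c)\big\lfloor\sqrt{c/24}\big\rfloor^{d}.$$
*The upper bounds hold for all $d\ge1$.*

This determines the exponential growth rate in $d$ for every $c$. It has the following immediate consequence.

**Corollary.** *There are infinitely many groups with $\operatorname{maol}(G)\le c$ if and only if $c\ge4$. Thus $c_0=3$. There are infinitely many nonsolvable such groups if and only if $c\ge96$.*

Proposition 3.1 with $e=2$ also answers Bors's Question 7.2 affirmatively.

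For fixed $d$ we obtain a bound that is polynomial in $c$.

**Theorem B.** *For all $c,d\ge1$ we have $N(c,d)\le2c^{d+2}$. For $d\ge2$ and $\varepsilon>0$, the function $N(c,d)$ is not $O(c^{d-\varepsilon})$ as $c\to\infty$.*

The main tool for Theorem B is a nonabelian analogue of Scott's inequality for linear groups [12].

**Theorem C.** *If $G=\langle x_0,\dots,x_d\rangle$ and $x_0x_1\cdots x_d=1$, then*
$$|G:Z(G)|\cdot|Z(G)\cap G'|\le\prod_{i=0}^d|x_i^G|.$$

Equality occurs for extraspecial groups of order $p^{d+1}$. The left side is at least $|G'|$. Hence a $d$-generated group with conjugacy classes of size at most $n$ satisfies $|G'|\le n^{d+1}$. This improves the bounds $n^{5d+4}$ of Segal and Shalev [13] and $n^{3d+2}$ of Guralnick and Maróti [7].

## 2. Quoted facts

We use $[x,y]=x^{-1}y^{-1}xy$. Besides textbook group theory, we need three consequences of the classification of finite simple groups. None is used in Section 3.

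**(F1)** If all conjugacy classes of $G$ have size at most $n$, then $|G'|\le n^{(7+\log n)/2}$ [7].

**(F2)** If $V$ is a direct product of nonabelian simple groups, then its class number satisfies $k(V)\le|V|^{1/2}$ [8].

**(F3)** If $T$ is nonabelian simple with Schur multiplier $M(T)$, and $1\ne\alpha\in\operatorname{Aut}(T)$, then $|T:C_T(\alpha)|\ge|M(T)|$.

Fact (F3) is read off the tables in [4] and [10, Ch. 5], as follows. Let $P(T)$ be the least index of a proper subgroup of $T$. If $|M(T)|\le6$, then $|M(T)|\le P(T)$, since $P(T)\ge6$ unless $T=A_5$. The remaining groups are these.

- Groups $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$ with $n\ge7$, for which $|M(T)|\le q+1\le P(T)$.
- $M_{22}$, $\mathrm{PSU}_6(2)$ and ${}^2E_6(2)$, for which $|M(T)|=12<P(T)$.
- $\mathrm{PSU}_4(3)$, for which $|M(T)|=36$ and $P(T)=112$.
- $\mathrm{PSL}_3(4)$, for which $|M(T)|=48$ and $|C_T(\alpha)|\le168$, so that $|T:C_T(\alpha)|\ge120$.

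## 3. The lower bounds in Theorem A

**Proposition 3.1.** *For all $e\ge1$ and $m\ge9$ there is a $2m$-generated nilpotent group $P_{e,m}$ of order $e^{2m+2}$, with centre $(\mathbb Z/e)^2$, all of whose automorphisms are central. Moreover, $\operatorname{maol}(P_{e,m})=e^2$.*

The commutator map will be a standard pencil of alternating forms with irreducible Pfaffian. We choose the pencil and the power map so that together they have no symmetries. Work of Dolgachev and Duncan [5] on pairs of quadratic forms in odd dimension suggested that irreducibility should give such rigidity.

*Proof.* By taking direct products over the primes dividing $e$, we may assume that $e=q>1$ is a power of a prime $p$.

**Step 1: a field element.** There is $\bar\theta\in\mathbb F_{p^m}$ such that
$$\bar\theta^{p^j}\ne\mu(\bar\theta)\qquad(1\le j<m,\ \mu\in\mathrm{PGL}_2(p)),\tag{1}$$
where $\mu$ acts by fractional linear transformations.

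Indeed, replacing $(j,\mu)$ by $(m-j,\mu^{-1})$ shows that it suffices to consider $j\le J=\lfloor m/2\rfloor$. Each pair $(j,\mu)$ excludes at most $p^j+1$ elements. The total number excluded is less than $p^3\cdot3p^J$, and this is less than $p^m$ because $m-J\ge5$.

Taking $\mu=1$ in (1) shows that $\bar\theta$ has degree $m$. Put $R=\mathbb Z/q$ and lift the minimal polynomial of $\bar\theta$ to a monic $f\in R[t]$. Let $S=R[t]/(f)$, and let $\theta$ be the class of $t$. Then $S$ is a local ring with residue field $S/pS=\mathbb F_{p^m}$.

Let $\tau:S\to R$ take the coefficient of $\theta^{m-1}$ in the basis $1,\theta,\dots,\theta^{m-1}$. The Gram matrix of $(x,y)\mapsto\tau(xy)$ is anti-triangular with ones on the antidiagonal, so this pairing is perfect. It follows that:

$(*)$ If $\phi:S^2\to S$ is $S$-linear and $\tau\circ\phi=0$, then $\phi=0$. The same holds modulo $p$.

**Step 2: the group.** Put $V=S^2$ and $W=R^2$. For $v=(x,y)$ and $v'=(x',y')$ define
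$$b(v,v')=\big(\tau(xy'),\tau(\theta xy')\big),\qquad B(v,v')=b(v,v')-b(v',v).$$
Write $B=(B_1,B_2)$. Then $B_1$ is nondegenerate and $B_2(v,v')=B_1(\theta v,v')$. Also, $B((1,0),\cdot)$ maps $V$ onto $W$. Define a linear map $\ell:V\to W$ by
$$\ell(x,y)=\begin{cases}(\tau(x),\tau(y))&\text{if }q>2,\\(0,\tau(x))&\text{if }q=2.\end{cases}$$

Identify $V$ with $\mathbb Z^{2m}/q\mathbb Z^{2m}$, and make $\mathbb Z^{2m}\times W$ an (infinite) group by
$$(u,w)(u',w')=(u+u',\,w+w'+b(u,u')).$$
The elements $(qu,-\ell(u))$ form a central subgroup meeting $W$ trivially. Let $P$ be the quotient by this subgroup.

Then $P$ is a central extension of $V$ by $W$ with commutator map $B$. Thus $|P|=q^{2m+2}$ and $Z(P)=P'=W$, and $P$ is $2m$-generated. The $q$th power of any element lying over $v\in V$ is
$$\pi(v)=\ell(v)+\tbinom q2b(v,v).$$
An automorphism of $P$ induces $g\in\mathrm{GL}_R(V)$ and $h=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in\mathrm{GL}_2(R)$ with
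$$B(gv,gv')=hB(v,v'),\qquad\pi(gv)=h\pi(v).\tag{2}$$
We must show that $g=1$.

**Step 3: $h$ is scalar and $g$ is $S$-linear.** The element $\alpha+\beta\theta$ is nonzero modulo $p$, so it is a unit. Put $\eta=(\gamma+\delta\theta)/(\alpha+\beta\theta)$. The two coordinates of the first equation in (2) give
$$B_1(\theta g(v),gv')=B_1((\gamma+\delta\theta)v,v')=B_1((\alpha+\beta\theta)\eta v,v')=B_1(g(\eta v),gv').$$
Hence $\theta g(v)=g(\eta v)$ for all $v$, and so $f(\eta)=0$.

Modulo $p$, the element $\eta$ is therefore a Galois conjugate of $\bar\theta$. By (1), $\eta\equiv\theta\pmod p$. Now $0=f(\eta)-f(\theta)=(\eta-\theta)u$, where $u\equiv f'(\theta)\pmod p$ is a unit. So $\eta=\theta$, and $g$ is $S$-linear.

The equation $\eta=\theta$ reads $\beta\theta^2+(\alpha-\delta)\theta-\gamma=0$. Thus $h$ is the scalar $\alpha$.

**Step 4: $g=1$.** Write $g(v)=(\xi(v),\psi(v))$, with $\xi$ and $\psi$ both $S$-linear.

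Suppose first that $q>2$. We claim that $\ell(gv)=\alpha\ell(v)$. If $p$ is odd, this holds because $\pi=\ell$. If $p=2$, then $\binom q2$ is even and $\alpha$ is odd. Reducing (2) modulo 2 and applying $(*)$ gives $g\equiv1\pmod2$. Since $2\binom q2=0$ in $R$, it follows that
$$\tbinom q2b(gv,gv)=\alpha\tbinom q2b(v,v),$$
and the claim follows from (2).

By the claim and $(*)$, $g$ is the scalar $\alpha$. Then (2) gives $\alpha^2B=\alpha B$, so $\alpha=1$.

Now suppose that $q=2$. Then $\alpha=1$, $S$ is a field, and
$$\pi(x,y)=\big(\tau(xy),\ \tau(\theta xy)+\tau(x)\big).$$
Fix $v=(x,y)$. The first coordinate of $\pi(g(sv))=\pi(sv)$ gives
$$\tau\big(s^2(\xi(v)\psi(v)-xy)\big)=0\qquad(s\in S).$$
Every element of $S$ is a square, so $\xi(v)\psi(v)=xy$. The second coordinate now gives $\tau(\xi(v))=\tau(x)$ for all $v$. Hence $\xi(v)=x$ by $(*)$. So $\psi(v)=y$ whenever $x\ne0$, and such vectors span $V$. Thus $g=1$.

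All automorphisms of $P$ are therefore central, and each orbit lies in a coset of $W$. The conjugacy class of an element over $(1,0)$ is a whole coset. Hence $\operatorname{maol}(P)=q^2$. ∎

For $d\ge18$ take $m=\lfloor d/2\rfloor$, so that $2m+2\ge d+1$. The choice $e=\lfloor\sqrt c\rfloor$ gives the first lower bound in Theorem A.

For the second, we may assume $c\ge24$. Take $A_5\times P_{e,m}$ with $e=\lfloor\sqrt{c/24}\rfloor$. The factors have no common composition factor, so the product is $d$-generated and both factors are characteristic. Since $\operatorname{maol}(A_5)=24$, its largest orbit has length $24e^2\le c$.

## 4. The centre modulo the derived subgroup

Write $G=H\times A$, where $A$ is abelian and $H$ has no nontrivial abelian direct factor. Clearly
$$\operatorname{maol}(H)\operatorname{maol}(A)\le\operatorname{maol}(G).\tag{3}$$

**Lemma 4.1.** *We have $|Z(H):Z(H)\cap H'|\le\operatorname{maol}(H)$ and $|A|\le2\operatorname{maol}(A)^2$. In particular, $|Z(G):Z(G)\cap G'|\le2\operatorname{maol}(G)^2$.*

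*Proof.* We first recall an observation of Adney and Yen [1]. If $f\in\operatorname{Hom}(H,Z(H))$, Fitting's lemma gives $H=\ker f^n\times\operatorname{im}f^n$ for large $n$. The second factor is abelian, hence trivial. So $f(x)=x^{-1}$ forces $x=1$, and $x\mapsto xf(x)$ is an automorphism.

Let $r$ be the exponent of $H/H'$, and let $xH'$ generate a direct factor of order $r$. Every $z\in Z(H)$ with $z^r=1$ equals $f(x)$ for some $f$. Therefore
$$\operatorname{maol}(H)\ge|\{z\in Z(H):z^r=1\}|=|Z(H):Z(H)^r|\ge|Z(H):Z(H)\cap H'|.$$

The elements of maximal order in $A$ generate direct factors with isomorphic complements, so they form one orbit. In each nontrivial Sylow subgroup, the elements of nonmaximal order form a proper subgroup. Hence, with $\varphi$ Euler's function,
$$\operatorname{maol}(A)\ge\varphi(|A|)\ge\sqrt{|A|/2}.$$
The last assertion follows from (3). ∎

## 5. The upper bounds in Theorem A

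Throughout this section, $G$ is $d$-generated, $\operatorname{maol}(G)\le c$, and $Z=Z(G)$.

Let $e$ be the largest divisor of the exponent of $G/G'Z$ such that $Z$ has a subgroup isomorphic to $(\mathbb Z/e)^2$. We show that $|G|\le K(c)e^d$ and that $e^2\le c$, with $24e^2\le c$ if $G$ is nonsolvable.

The key lemma uses analogues of the Eichler transformations of classical groups.

**Lemma 5.1.** *Let $z\in Z$ have prime order $p$, and let $U=\{u\in G:[u,G]\le\langle z\rangle\}$. Then $|U:Z|\le c^4$.*

*Proof.* Assume that $U\ne Z$. For $u\in U$, define $\lambda_u:G\to\mathbb F_p$ by $[u,g]=z^{\lambda_u(g)}$. The expression $\lambda_u(g)$ is a homomorphism in each variable, and it vanishes if either variable is central. An element of $U\setminus Z$ has exactly $p$ conjugates, so $p\le c$.

The group $U/Z$ is elementary abelian, and commutation defines an alternating form on it. A maximal totally isotropic subspace gives an abelian subgroup $Y$ with $Z\le Y\le U$ and $|U:Z|\le|Y:Z|^2$. Put $E=\{y\in Y:y^p=1\}$. Since $Y^p\le Z$, we have $|E|=|Y:Y^p|\ge|Y:Z|$. It suffices to prove that $|E|\le c^2$.

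If $E\le Z$, fix $u\in U\setminus Z$. The maps $g\mapsto gy^{\lambda_u(g)}$, for $y\in E$, are automorphisms. They show that $|E|\le c$.

Otherwise, fix $v\in E\setminus Z$. For $u\in E$ define
$$\phi_u(g)=g\,u^{\lambda_v(g)}v^{\lambda_u(g)}z^{\lambda_u(g)\lambda_v(g)}.$$
In the product $\phi_u(g)\phi_u(h)$, moving $h$ to the left past $u^{\lambda_v(g)}v^{\lambda_u(g)}$ introduces the factor
$$z^{\lambda_v(g)\lambda_u(h)+\lambda_u(g)\lambda_v(h)}.$$
The total exponent of $z$ is then $\lambda_u(gh)\lambda_v(gh)$, so $\phi_u$ is a homomorphism. Its kernel lies in $E$, and it fixes $E$ pointwise. Thus it is an automorphism.

Choose $x$ with $\lambda_v(x)=1$. At least $|E|/p$ elements $u\in E$ satisfy $\lambda_u(x)=0$, and for these $\phi_u(x)=xu$. Hence $|E|\le pc\le c^2$. ∎

**Proposition 5.2.** $|G|\le K(c)e^d$.

*Proof.* Put $t=\log c$ and $s=t(t+7)/2$. By (F1) and Lemma 4.1,
$$\log|G'|\le s,\qquad\log|G'Z|\le s+2t+1.\tag{4}$$

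Let $Z_2$ be the second centre of $G$. We bound its index by a classical argument going back to P. Hall [9]. Put $C=C_G(G')$. Since $G'$ is generated by at most $s$ elements, $|G:C|\le c^s$. So $G=DC$ for some subgroup $D$ generated by at most $st$ elements. The three subgroups lemma gives $C'\le Z$, and hence $C\cap C_G(D)\le Z_2$. Therefore
$$\log|G:Z_2|\le st+st^2.\tag{5}$$

Let $J=Z_2/Z$, and let $I=Z_2G'/G'Z$ be its image in $G/G'Z$. As a subgroup of a $d$-generated abelian group, $I$ is $d$-generated. Writing $I^e$ for its subgroup of $e$th powers, we have
$$|I:I^e|\le e^d.\tag{6}$$

For $u\in Z_2$, the map $g\mapsto[u,g]$ is a homomorphism to $Z$ whose image has order $|u^G|$. Since $[u^j,g]=[u,g]^j$, the order of $uZ$ is the exponent of this image. Thus the abelian group $J$ has exponent at most $c$.

We claim that each Sylow subgroup of $I^e$ has rank at most $4t$. Fix a prime $p$, let $q$ be the $p$-part of $e$, and write $J_{(p)}$ and $Z_{(p)}$ for the Sylow $p$-subgroups of $J$ and $Z$.

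If $pq$ does not divide the exponent of $G/G'Z$, then the Sylow $p$-subgroup of $I^e$ is trivial. Otherwise, the maximality of $e$ shows that $Z$ has no subgroup $(\mathbb Z/pq)^2$. This means that the group $Z_{(p)}^{\,q}$ of $q$th powers is cyclic. Moreover,
$$uZ\in J_{(p)}^{\,q}\quad\Longrightarrow\quad[u,G]\le Z_{(p)}^{\,q}.$$

If $Z_{(p)}^{\,q}$ is trivial, then so is $J_{(p)}^{\,q}$. If not, let $\langle z\rangle$ be its unique subgroup of order $p$. Every element of order $p$ in $J_{(p)}^{\,q}$ then lies in the group $U/Z$ of Lemma 5.1. So $J_{(p)}^{\,q}$ has rank at most $4t$. It maps onto the Sylow $p$-subgroup of $I^e$, which proves the claim.

Thus $I^e$ has rank at most $4t$ and exponent at most $c$, so $\log|I^e|\le4t^2$. Now $|G|\le|G:Z_2|\,|I|\,|G'Z|$, and (4)–(6) give
$$\log\frac{|G|}{e^d}\le s(1+t+t^2)+4t^2+2t+1=\tfrac12t^4+4t^3+8t^2+\tfrac{11}2t+1\le(t+2)^4.\qquad∎$$

For nonsolvable groups we need a strengthening of Bors's solvability theorem.

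**Lemma 5.3.** *Suppose that $G$ is nonsolvable, $N\trianglelefteq G$, and the coset $X=xN$ generates $G/N$. Then for some $y\in X$, the $\operatorname{Aut}(G)$-orbit of $yZ$ in $G/Z$ has length at least 24.*

*Proof.* Suppose not. Let $L\le N$ be the last term of the derived series of $G$, and choose a chief factor $L/M$ of $G$. It is nonabelian. Put $C=C_G(L/M)\ge Z$ and $\bar G=G/C$, and let $V\cong L/M$ be the image of $L$ in $\bar G$.

Every element of $\bar xV$ has at most 23 conjugates in $\bar G$. Counting commuting pairs in $\bar xV\times V$, as in [7], gives
$$\frac{|V|}{23}\le\frac1{|V|}\sum_{w\in\bar xV}|C_V(w)|\le\frac1{|V|}\sum_{v\in V}|C_V(v)|=k(V).$$
By (F2), $|V|\le529$. So $V$ is simple of order 60, 168, 360 or 504, with 5, 6, 7 or 9 classes respectively. The displayed inequality forces $V\cong A_5$, so $\bar G$ is $A_5$ or $S_5$. Both cosets of $A_5$ in $S_5$ contain an $S_5$-class of size at least 24. Hence $\bar G\cong A_5$ and $G=LC$.

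Let $y\in X\setminus C$. The class size of $yZ$ in $G/Z$ is at most 23. It is a multiple of the class size of $\bar y$, which is at least 12. The two sizes are therefore equal, so $C/Z$ centralizes $yZ$.

The set $X\setminus C$ makes up $59/60$ of $X$. The subgroup it generates therefore contains $N$, and so equals $G$. Thus $[C,G]\le Z$, and the three subgroups lemma gives $[C,G']=1$.

It follows that $G$ is a central product of $L$ and $C$, with $L\cap C=M=Z(L)$. Hence $L\cong A_5$ or $\mathrm{SL}_2(5)$. In either case, $L$ has an automorphism that fixes $M$ pointwise and induces an outer automorphism of $A_5$. Extend it to $G$ by the identity on $C$.

This automorphism and the inner ones preserve $C$ and induce $S_5$ on $\bar G$. If $y\in X$ maps to a 5-cycle, the orbit of $yZ$ thus has length at least 24. This is a contradiction. ∎

**Proof of the upper bounds in Theorem A.** Choose a surjection $\chi:G\to\mathbb Z/e$ that is trivial on $Z$. For each $z\in Z$ with $z^e=1$, the map $g\mapsto gz^{\chi(g)}$ is a central automorphism. There are at least $e^2$ such $z$. Hence, whenever $\chi(y)=1$,
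$$c\ge|y^{\operatorname{Aut}(G)}|\ge e^2\,|(yZ)^{\operatorname{Aut}(G)}|.$$
So $e\le\lfloor\sqrt c\rfloor$. If $G$ is nonsolvable, Lemma 5.3 with $X=\chi^{-1}(1)$ gives $e\le\lfloor\sqrt{c/24}\rfloor$. Proposition 5.2 completes the proof. ∎

## 6. Proof of Theorem C

For $N\trianglelefteq G$, let $\nu(N)$ be the product of the orders of the noncentral factors in a $G$-chief series of $N$.

Given a generating tuple $(y_0,\dots,y_d)$ of $G$ and $g\in G$, choose $n_0,\dots,n_d\in N$ independently and uniformly. Consider the event
$$y_0^{n_0}\cdots y_d^{n_d}=g\quad\text{and}\quad\langle y_0^{n_0},\dots,y_d^{n_d}\rangle=G.\tag{7}$$
Let $\rho(N)$ be its largest probability over all generating tuples and all $g$.

**Lemma 6.1.** $\rho(N)\le\nu(N)/|[N,G]|$.

*Proof.* We use induction on $|N|$, the case $N=1$ being clear. Let $V=N/M$ be a chief factor of $G$. Put $w=1$ if $V$ is central and $w=|V|$ otherwise. We first prove that
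$$\Pr\big(y_0^{n_0}\cdots y_d^{n_d}\equiv g\bmod[M,G]\big)\le\frac{w}{|[N,G]:[M,G]|}.\tag{8}$$
For this we may factor out $[M,G]$, and so assume that $M\le Z(G)$.

*Case 1: $V$ is abelian.* We have $|N'|\le w$. Indeed, if $V$ is central, it is cyclic and $N$ is abelian. Otherwise take $v\in N\setminus M$. Then $N$ is generated by $M$ and the conjugates of $v$. As $[v,N]$ is central in $G$, we have $[v^x,N]=[v,N]$ for all $x\in G$. So $N'=[v,N]$, which is a homomorphic image of $V$.

It now suffices to bound the probability in (8) by $1/|[N,G]:N'|$. Factor out $N'$ as well. With $t_i=y_{i+1}\cdots y_d$, we have
$$y_0^{n_0}\cdots y_d^{n_d}=y_0\cdots y_d\prod_{i=0}^d[y_i,n_i]^{t_i}.$$
The last product is a homomorphism $N^{d+1}\to N$ with image $J=\prod_i[N,y_i^{t_i}]$. The elements $y_i^{t_i}$ generate $G$, by downward induction on $i$. Each of them normalizes $J$ and centralizes $N/J$, so $J=[N,G]$. The product is therefore uniformly distributed on $[N,G]$, as required.

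*Case 2: $V\cong T^r$ with $T$ nonabelian simple.* Here $N=N'M$, and $[N,G]=N'$ is a perfect central extension of $V$ by $A=N'\cap M$. So $N'$ is a central product of $r$ quasisimple groups that are conjugate in $G$. Their centres generate $A\le Z(G)$ and are conjugate, so they coincide. Hence $|A|\le|M(T)|$.

Some $y_j$ fails to centralize some simple factor $T_1$ of $V$. Either $y_j$ induces a nontrivial automorphism of $T_1$, or $C_{T_1}(y_j)=1$. In both cases (F3) gives
$$|N:C_N(y_j)|\ge|T_1:C_{T_1}(y_j)|\ge|M(T)|\ge|A|.$$
Once the $n_i$ with $i\ne j$ are fixed, the equation in (8) determines $y_j^{n_j}$. Its probability is thus at most $1/|A|=|V|/|[N,G]|$. This proves (8).

Now return to the original group. Replace $n_i$ in (7) by $n_im_i$, where the $m_i\in M$ are further independent uniform elements. This does not change the probability of (7). The event can occur only if $(n_i)$ satisfies the congruence in (8).

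For fixed $(n_i)$, the conditional probability of the event is at most $\rho(M)$. Indeed, it is zero unless some tuple $(y_i^{n_im_i})$ generates $G$, and in that case we can use that tuple in the definition of $\rho(M)$. By induction,
$$\rho(N)\le\frac{w}{|[N,G]:[M,G]|}\cdot\frac{\nu(M)}{|[M,G]|}=\frac{\nu(N)}{|[N,G]|}.\qquad∎$$

To prove Theorem C, take $N=G$, $y_i=x_i$ and $g=1$. The random tuple in (7) is uniform on $x_0^G\times\dots\times x_d^G$. The tuple $(x_0,\dots,x_d)$ has $|G:Z(G)|$ simultaneous conjugates, and all of them satisfy (7). Hence
$$\frac{|G:Z(G)|}{\prod_i|x_i^G|}\le\frac{\nu(G)}{|G'|}.$$
Chief factors above $G'$ or below $G'\cap Z(G)$ are central, so $\nu(G)\le|G':G'\cap Z(G)|$. Theorem C follows. ∎

## 7. Proof of Theorem B

**The upper bound.** Write $G=H\times A$ as in Section 4. Choose generators $x_1,\dots,x_d$ of $H$ and put $x_0=(x_1\cdots x_d)^{-1}$. Theorem C and Lemma 4.1 give
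$$|H|=|H:Z(H)|\,|Z(H)\cap H'|\cdot|Z(H):Z(H)\cap H'|\le\operatorname{maol}(H)^{d+2}.$$
By Lemma 4.1 and (3),
$$|G|\le2\operatorname{maol}(A)^2\operatorname{maol}(H)^{d+2}\le2c^{d+2}.$$

**The lower bound on the exponent.** Since $\operatorname{maol}(G)\le|\operatorname{Aut}(G)|$, it suffices to prove the next proposition. The idea of using Lie algebras with few automorphisms to obtain $|\operatorname{Aut}(G)|<|G|$ appears in work of González-Sánchez and Jaikin-Zapirain [6].

**Proposition 7.1.** *For $d\ge2$ and $\varepsilon>0$, there are arbitrarily large $d$-generated solvable groups $G$ with $|G|\ge|\operatorname{Aut}(G)|^{d-\varepsilon}$.*

*Proof.* Fix $k\ge4$ with $(d-1)/k<\varepsilon$. Let $s$ be large and put $D=(d-1)s$. Implied constants below depend only on $d$ and $k$.

Choose a prime $p\equiv1\pmod{ks}$ and an element $\zeta\in\mathbb F_p^\times$ of order $ks$. Put $\omega=\zeta^s$, and let $\Sigma\subset\mathbb F_p$ be the set of the $s$ roots of $X^s-\omega$.

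Let $F=F_1\oplus\dots\oplus F_k$ be the free nilpotent Lie algebra of class $k$ over $\mathbb F_p$ on $D$ generators. Let $\sigma$ be the automorphism that multiplies each generator by an element of $\Sigma$, each element being used $d-1$ times. Then $\sigma$ has order $ks$. Put
$$L=F/(\sigma-1)F_k=L_1\oplus\dots\oplus L_k.$$
By Witt's formula,
$$a:=\sum_{j<k}\dim L_j=\frac{D^{k-1}}{k-1}+O(D^{k-2}).$$

The space $L_k$ is isomorphic to the fixed space of $\sigma$ on $F_k$. Exactly $(d-1)D^{k-1}$ ordered $k$-tuples of generators have eigenvalue product 1, because any $k-1$ entries determine the remaining eigenvalue, which lies in $\Sigma$. Only $O(D^{k-2})$ of these tuples have a repeated entry. The multilinear component of $F$ on $k$ distinct generators has dimension $(k-1)!$. Therefore
$$\dim L_k\ge\frac{d-1}{k}D^{k-1}-O(D^{k-2}).$$

Since $p>k$, the Lazard correspondence turns $L$ into a $p$-group $P$ with the same automorphisms. Let $G=P\rtimes\langle\sigma\rangle$. The $\langle\sigma\rangle$-module $P/\Phi(P)\cong L_1$ is a direct sum of $d-1$ copies of the cyclic module $\mathbb F_p[X]/(X^s-\omega)$. So $G$ is $d$-generated.

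The subgroup $P$ is characteristic, and its complements are conjugate by the Schur–Zassenhaus theorem. There are at most $p^a$ complements, since $\sigma$ centralizes $L_k$.

An automorphism of $G$ stabilizing $\langle\sigma\rangle$ permutes the eigenspaces of $\sigma^s$ on $L$, which are $L_1,\dots,L_k$. It stabilizes $L_1$, the only one not contained in $[L,L]$. It is determined by its action on $L_1$ and on $\sigma$, so there are at most $ks\,p^{D^2}<p^{D^2+1}$ such automorphisms. Thus
$$\log_p|\operatorname{Aut}(G)|\le a+D^2+1,\qquad\log_p|G|\ge a+\dim L_k.$$
Since $k\ge4$, it follows that
$$\liminf_{s\to\infty}\frac{\log|G|}{\log|\operatorname{Aut}(G)|}\ge1+\frac{(d-1)(k-1)}k>d-\varepsilon.\qquad∎$$

Since $d$ is arbitrary, $|G|$ is not polynomially bounded in terms of $|\operatorname{Aut}(G)|$. So the method of [3], which substitutes $|\operatorname{Aut}(G)|\le c^d$ into a bound depending only on $|\operatorname{Aut}(G)|$, cannot give Theorem B. The exact optimal exponent in Theorem B lies between $d$ and $d+2$ and is not determined here.
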